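\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}
\title{An optimal Cauchy-Davenport theorem for linear maps with one-dimensional kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L:\F_p^n\to\F_p^m$ be a linear map of rank $m$. We study how small $L(A_1\times\cdots\times A_n)$ can be when the sizes of the sets $A_i\subseteq\F_p$ are prescribed. For $m=n-1$ we find the exact minimum, for every prime and all sizes. This answers a question of Herdade, Kim and Kopparty and proves a conjecture of Kim and Potukuchi. For arbitrary $m$ and sets that are not too large, we give a stronger bound than was known, which is optimal for all unimodular maps. We also show that for $m=n-2$ the extremal sets need not be arithmetic progressions, even if $L$ is unimodular.

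The main proof combines the polynomial method with an estimate for a Chow group.
\end{abstract}

\section{Introduction}

For a prime $p$ and nonempty sets $A,B\subseteq\F_p$, the Cauchy-Davenport theorem gives $|A+B|\ge\min(p,|A|+|B|-1)$. In other words, intervals have the smallest sumset, whether or not the sums wrap around modulo $p$.

Herdade, Kim and Kopparty~\cite{HKK} posed the same problem for a linear map $L:\F_p^n\to\F_p^m$. Write $L(A_1,\ldots,A_n)$ for the image of $A_1\times\cdots\times A_n$, and for $\kk=(k_1,\ldots,k_n)$ put
$$\mu(L,\kk)=\min\{|L(A_1,\ldots,A_n)| : A_i\subseteq\F_p,\ |A_i|=k_i\}.$$
They proved a lower bound for $\mu(L,\kk)$ under a hypothesis that excludes wraparound. For $m=n-1$ and all $k_i=k$, the hypothesis is $p\ge 2k-1$. They showed that their bound is then tight, that it fails when $p<2k-1$, and asked for the truth in that range.

Kim and Potukuchi~\cite{KP} reproved the bound combinatorially. For $L^*(x,y,z)=(x+z,y+z)$ and $k\ge(p+1)/2$ they obtained the lower bound $\min(p^2,\,p^2-k(2p-3k+1))$, and they conjectured that intervals are extremal for this map.

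Theorem~\ref{thm:main} below settles the case $m=n-1$ completely. For sets of equal size it reads as follows.

\begin{theorem}\label{thm:intro}
Let $L:\F_p^n\to\F_p^{n-1}$ have rank $n-1$, and let $s$ be the size of the support of a nonzero vector in $\ker(L)$. Let $1\le k\le p$, and put $q_j=p-j(p-k)$. Then
$$\mu(L,(k,\ldots,k))=k^{n-s}\sum_{\substack{j\ge1\\ q_j\ge j}}\frac{(-1)^{j-1}}{q_j}\binom{q_j}{j}\sum_{i=0}^j(-1)^i\binom ji(q_j-i)^s.$$
\end{theorem}

A few comments put this in context.
\begin{itemize}
\item If $p\ge2k-1$, only $j=1$ contributes, and we recover the value $k^{n-s}(k^s-(k-1)^s)$ of~\cite{HKK}.
\item An equivalent form of Theorem~\ref{thm:main} is this: among subsets of $\F_p$ of given sizes, intervals maximize the probability that independent uniformly random translates of them cover $\F_p$.
\item For $m<n-1$, the bound of~\cite{HKK} uses just one linear dependency among the columns of $L$. Theorem~\ref{thm:matroid} uses all of them, and identifies the maps for which the resulting bound is optimal when $p$ is large. We do not determine $\mu(L,\kk)$ for every $L$. Theorem~\ref{thm:counter} shows that the natural extension of our main theorem to $m=n-2$ is false.
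\end{itemize}

For $L^*$ and $(p+1)/2\le k\le(2p+2)/3$, Theorem~\ref{thm:intro} gives
$$\mu(L^*,(k,k,k))=p^2-(2p-3k+1)(2p-3k+2).$$
Intervals attain this value, as conjectured in~\cite{KP}.

\subsection{Proof Outline}

We bound from above the number of points that the image misses. These points correspond to ways of covering one set by translates of the complements of the others. In the spirit of~\cite{ANR}, we write down polynomials that vanish on all coverings and keep their top-degree parts. This bounds the number of coverings by the dimension of an algebra $\mathcal R$ that depends only on the sizes of the sets.

The difficulty is to compute that dimension in characteristic $p$. We compare $\mathcal R$ with the mod $p$ Chow group of an open subset $X$ of a product of complex projective spaces. The coordinate points of $X$ are exactly the coverings by intervals. We then cut $X$ into pieces, and show that the Chow group of each piece has dimension at most its number of coordinate points. This follows from B\'ezout's theorem, once we know that a certain system of equations has no nonzero solution in characteristic $p$. Such a solution would produce a multiple of $p$ strictly between $0$ and $p$.

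When all the complements are single points, $X$ is a version of the variety of spanning line configurations of Pawlowski and Rhoades~\cite{PR}. The pieces are closely related to the Betti strata of Iarrobino~\cite{Iar}.

\paragraph{Organization of this paper} Section~\ref{sec:main} states the main theorem and Section~\ref{sec:proof} proves it. Section~\ref{sec:rank}, which is elementary and independent of Section~\ref{sec:proof}, treats maps of smaller rank. Section~\ref{sec:questions} lists what remains open.

\paragraph{Notation} We write $[n]=\{1,\ldots,n\}$ and $t_+=\max(t,0)$. An \emph{interval} in $\F_p$ is a set of consecutive residues. We identify $L$ with its matrix. A \emph{circuit} of $L$ is a minimal set among the supports of nonzero vectors in $\ker(L)$.

\section{The main result}\label{sec:main}

\begin{definition}
For $1\le k_1,\ldots,k_s\le p$, let $\lambda_p(k_1,\ldots,k_s)$ be the number of cosets of the line $\F_p\cdot(1,\ldots,1)$ in $\F_p^s$ that meet $\prod_{i=1}^s\{0,1,\ldots,k_i-1\}$.
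\end{definition}

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $L:\F_p^n\to\F_p^m$ have rank $m<n$, and let $1\le k_1,\ldots,k_n\le p$. Let $S$ be a circuit of $L$, and let $S'\subseteq[n]\setminus S$ be such that $S\cup S'$ contains no other circuit. Then
$$\mu(L,\kk)\ \ge\ \lambda_p\big((k_i)_{i\in S}\big)\cdot\prod_{i\in S'}k_i .$$
If $m=n-1$ and $S'=[n]\setminus S$, then equality holds, and the minimum is attained by arithmetic progressions.
\end{theorem}

The main theorem of~\cite{HKK} is the case $p\ge\max_{i\in S}k_i+\min_{i\in S}k_i-1$, in which $\lambda_p((k_i)_{i\in S})=\prod_{i\in S}k_i-\prod_{i\in S}(k_i-1)$. The next lemma evaluates $\lambda_p$ in general and gives Theorem~\ref{thm:intro}. Its second formula is a discrete form of Stevens' formula for random arcs on a circle~\cite{Ste}.

\begin{lemma}\label{lem:formula}
We have
$$\lambda_p(k_1,\ldots,k_s)=\sum_{j=1}^p\frac{(-1)^{j-1}}{j}\sum_{\substack{g_1+\cdots+g_j=p\\ g_1,\ldots,g_j\ge1}}\ \prod_{i=1}^s\sum_{a=1}^j(g_a+k_i-p)_+ .$$
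If all $k_i=k$ and $q_j=p-j(p-k)$, this equals
$$\sum_{j\ge1,\ q_j\ge j}\frac{(-1)^{j-1}}{q_j}\binom{q_j}{j}\sum_{i=0}^j(-1)^i\binom ji(q_j-i)^s .$$
\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

The theorem will be deduced from the following statement about coverings.

\begin{theorem}\label{thm:cover}
Let $k,b_1,\ldots,b_r\ge1$ satisfy $k+b_l\le p$ for all $l$. Among sets $A,B_1,\ldots,B_r\subseteq\F_p$ with $|A|=k$ and $|B_l|=b_l$, the size of
$$C=\Big\{x\in\F_p^r : A\subseteq\bigcup_{l=1}^r(x_l+B_l)\Big\}$$
is largest when all the sets are intervals.
\end{theorem}

We assume $b_1\le\cdots\le b_r$ and write $e_l=k+b_l$, so that $e_l\le p$.

\subsection{Preliminaries: Chow groups}

A \emph{variety} is a reduced quasi-projective scheme over $\C$, possibly reducible. We write $\CH(V)$ for its Chow group and put
$$\rho(V)=\dim_{\F_p}\big(\CH(V)\otimes\F_p\big).$$
Besides the formal properties of Chern classes, we use three standard facts.

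\begin{fact}[{\cite[Proposition 1.8]{Ful}}]\label{f:excision}
If $V'\subseteq V$ is closed, then $\CH(V')\to\CH(V)\to\CH(V\setminus V')\to0$ is exact. In particular, $\rho(V)\le\rho(V')+\rho(V\setminus V')$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.3]{Ful}}]\label{f:bundle}
Let $\mathcal V$ be a vector bundle of rank $a\ge1$ on $V$. The total space of $\mathcal V$ has Chow group $\CH(V)$. The Chow group of $\PP(\mathcal V)$ is the direct sum of $a$ copies of $\CH(V)$, multiplied by the powers $0,\ldots,a-1$ of the hyperplane class.
\end{fact}

\begin{fact}[see \cite{EG}]\label{f:equiv}
Let $G$ be the semidirect product of a unipotent group by a product $H$ of general linear groups. Let $W$ be an invariant open subset of a representation of $G$, and let $W\to Y$ be a principal $G$-bundle. Then $\CH(Y)$ is isomorphic to the equivariant Chow rings $\CH_G(W)\cong\CH_H(W)$. The last ring is a quotient of $\CH_H(\mathrm{point})$, the ring of integer polynomials in the Chern roots of the factors of $H$ that are symmetric within each factor.
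\end{fact}

The isomorphism $\CH_G(W)\cong\CH_H(W)$ is homotopy invariance, $G/H$ being an affine space.

\subsection{Coverings and the polynomial method}

Define forms $f_j\in\Z[x_1,\ldots,x_r]$ and an algebra $\mathcal R$ by
$$\prod_{l=1}^r(T+x_l)^{b_l}=\sum_{j\ge0} f_jT^j,\qquad \mathcal R=\F_p[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p,f_0,\ldots,f_{k-1}).$$

\begin{lemma}\label{lem:poly}
For all sets as in Theorem~\ref{thm:cover}, $|C|\le\dim\mathcal R$.
\end{lemma}

\begin{proof}
Divide $\prod_l\prod_{\beta\in B_l}(T-x_l-\beta)$ by $\prod_{a\in A}(T-a)$, as polynomials in $T$. The remainder vanishes for $x\in C$. For $j<k$, its coefficient of $T^j$ is $\pm f_j$ plus terms of degree less than $\sum_l b_l-j$. The polynomials $x_l^p-x_l$ also vanish on $C$. So each generator of the ideal defining $\mathcal R$ agrees on $C$ with a polynomial of smaller degree. By induction on the degree, a monomial basis of $\mathcal R$ spans the space of all functions $C\to\F_p$.
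\end{proof}

\subsubsection*{The variety $X$}

Let $R=\C[u,v]$, with graded pieces $R_d$. Let $D=\bigoplus_{d\ge0}R_d^*$ be its graded dual, with $R_d^*$ placed in degree $-d$. It is an $R$-module via $(g\phi)(g')=\phi(gg')$.

Let $\PP=(\PP^{p-1})^r$. A point $y\in\PP$ has homogeneous coordinates $y_{l,i}$, where $l\in[r]$ and $0\le i<p$. It determines functionals $\phi_l\in R_{e_l-2}^*$, each up to a scalar and possibly zero, by
$$\phi_l(u^iv^{e_l-2-i})=y_{l,i}\qquad(0\le i\le e_l-2).$$
For each $l$, at least one coordinate $y_{l,i}$ is unused. Put $M=\sum_lR\phi_l\subseteq D$, and define the open set
$$X=\{y\in\PP : M\supseteq R_{k-1}^*\}.$$
Thus $y\notin X$ if and only if some nonzero $g\in R_{k-1}$ satisfies $g\phi_l=0$ for all $l$.

A \emph{coordinate point} of a product of projective spaces is a point with exactly one nonzero coordinate in each factor. Let $\kappa(V)$ be the number of coordinate points in a subset $V$.

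\begin{lemma}\label{lem:intervals}
If $A,B_1,\ldots,B_r$ are intervals, then $|C|=\kappa(X)$.
\end{lemma}

\begin{proof}
Consider the coordinate point whose nonzero coordinates are the $y_{l,i_l}$. Then $M\cap R_{k-1}^*$ is spanned by the functionals dual to those monomials $u^av^{k-1-a}$ for which $i_l-b_l<a\le i_l$ for some $l$. So the point lies in $X$ exactly when the integer intervals $(i_l-b_l,i_l]$ cover $\{0,\ldots,k-1\}$. Since $k+b_l\le p$, their negative elements are not congruent to any of $0,\ldots,k-1$. Hence this is the same as covering modulo $p$.
\end{proof}

\begin{lemma}\label{lem:chow}
$\dim\mathcal R\le\rho(X)$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\PP(R_{k-1})\times\PP$ be defined by the equations $g\phi_l=0$, $l\in[r]$. For $g\ne0$, multiplication by $g$ maps $R_{e_l-2}^*$ onto $R_{b_l-1}^*$. So $Z$ is a fibre product of projective bundles over $\PP(R_{k-1})$, and its class is $\prod_l(T+x_l)^{b_l}$, where $T,x_1,\ldots,x_r$ are the hyperplane classes. By Fact~\ref{f:bundle}, $\CH(Z)$ is spanned by monomials in these classes. Pushing forward to $\PP$ extracts the coefficient of $T^{k-1}$. Hence the image of $\CH(Z)$ in $\CH(\PP)=\Z[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$ is the ideal $(f_0,\ldots,f_{k-1})$.

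The equations are linear in $g$, so they have a nonzero solution over the function field of any irreducible subvariety of $\PP\setminus X$. Such a subvariety is therefore the birational image of a subvariety of $Z$. So $\CH(Z)\to\CH(\PP\setminus X)$ is onto, and Fact~\ref{f:excision} gives $\CH(X)\otimes\F_p\cong\mathcal R$.
\end{proof}

\subsection{Bounding the Chow group}

By the last three lemmas, Theorem~\ref{thm:cover} follows from the next one.

\begin{lemma}\label{lem:key}
$\rho(X)\le\kappa(X)$.
\end{lemma}

The proof occupies the rest of this subsection.

\subsubsection*{Cutting $X$ into pieces}

Put $M_{>l}=\sum_{j>l}R\phi_j$, and call $l$ \emph{essential} if $\phi_l\notin M_{>l}$. As $e_1\le\cdots\le e_r$, the essential $\phi_l$ minimally generate $M$. The \emph{type} of $y$ is the pair $(E,h)$, where $E$ is the set of essential indices and $h$ is the Hilbert function of $M$. The set $X$ is a union of types.

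In degree $2-e_l$, the codimension of $M_{>l}$ in $M$ is the number of essential $j\le l$ with $e_j=e_l$. So knowing the type is equivalent to knowing the dimensions of the graded pieces of $M$, together with those of $M_{>l}$ and $M_{>l-1}$ in degree $2-e_l$ for each $l$. All these dimensions are ranks of matrices depending linearly on $y$. If we list the types by increasing sum of these ranks, every initial union is closed. By Fact~\ref{f:excision}, it suffices to prove $\rho(X')\le\kappa(X')$ for the set $X'$ of points of one type $(E,h)$ occurring in $X$.

Let $Y\subseteq\prod_{l\in E}\PP(R^*_{e_l-2})$ be the variety of tuples that minimally generate a module with Hilbert function $h$. The map $X'\to Y$ is a fibre product of the following bundles.
\begin{itemize}
\item For $l\in E$, the unused coordinates $y_{l,i}$ form a vector bundle.
\item For $l\notin E$, the unused coordinates are free, and $\phi_l$ ranges over the degree $2-e_l$ part of $\sum_{j\in E,\,j>l}R\phi_j$, whose dimension is constant on $Y$. This gives a projective bundle, with fibres $\PP^{a_l-1}$ say.
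\end{itemize}
Fact~\ref{f:bundle} gives $\rho(X')=\rho(Y)\prod_{l\notin E}a_l$. Over a coordinate point of $Y$, the projective fibres are coordinate subspaces, so $\kappa(X')=\kappa(Y)\prod_{l\notin E}a_l$. It remains to prove $\rho(Y)\le\kappa(Y)$. Since $M\neq0$, the set $E$ is nonempty. We renumber it as $[\nu]$, preserving the order.

\subsubsection*{Describing $Y$ by matrices}

At a point of $Y$, the module $M$ has finite length, and its socle is $R_0^*$. So its minimal free resolution has the form
\begin{equation}\label{eq:res}
0\to R(-2)\to F'=\bigoplus_{i=0}^{\nu}R(d_i-2)\xrightarrow{\ \Phi\ }F=\bigoplus_{l=1}^{\nu}R(e_l-2)\to M\to0 .
\end{equation}
The Hilbert series of $M$ is $(\sum_lt^{2-e_l}-\sum_it^{2-d_i}+t^2)/(1-t)^2$. Thus $h$ determines the multiset of the $d_i$, and finite length forces the identity below:
\begin{equation}\label{eq:degrees}
\sum_id_i=\sum_le_l,\qquad 1\le d_i<e_\nu\le p .
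\end{equation}
Here $d_i\ge1$ because $M$ lives in degrees $\le0$, so that $\mathrm{Tor}_1(M,\C)$ lives in degrees $\le1$. Also $d_i<e_\nu$ because each column of $\Phi$ has a nonzero entry, of positive degree. Let $m_d$ be the number of $i$ with $d_i=d$.

Consider $\nu\times(\nu+1)$ matrices $\Phi$ with $\Phi_{li}\in R_{e_l-d_i}$ if $d_i<e_l$, and $\Phi_{li}=0$ otherwise. Let $W$ be the open set of those that have rank $\nu$ at every point of $\PP^1$.

For $\Phi\in W$, the cokernel has finite length and the kernel is free of rank one. By \eqref{eq:degrees} the kernel is $R(-2)$, and the resulting resolution is minimal. So the cokernel has Hilbert function $h$ and a one-dimensional socle in degree $0$. It therefore embeds in $D$, by means of a nonzero functional on its one-dimensional degree $0$ part. Taking the images of the generators of $F$ defines a surjective morphism $\pi:W\to Y$.

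The group
$$G=\mathrm{Aut}(F')\times\{t\in(\C^*)^\nu : t_1=1\}$$
acts on $W$ by $\Phi\mapsto t\Phi g^{-1}$. We claim that $\pi$ is a principal $G$-bundle. Locally on $Y$, choose regular representatives of the $\phi_l$. Their module of relations, and its product with the ideal $(u,v)$, have constant dimension in each degree. Since $Y$ is reduced, minimal relations can be chosen regularly, which gives a local section $\Phi^\circ$ of $\pi$. Any $\Phi$ over the same point equals $t\Phi^\circ g^{-1}$ for exactly one $(g,t)\in G$. Indeed, $t$ is read off from the ratios of the $\phi_l$. Then $g^{-1}$ solves a linear system, uniquely because $\Phi^\circ$ is injective in degrees $\le1$, where $F'$ is generated. Both depend regularly on $\Phi$, which proves the claim.

Apply Fact~\ref{f:equiv} with $H=\prod_dGL_{m_d}\times(\C^*)^{\nu-1}$. Let $z_0,\ldots,z_\nu$ and $x_2,\ldots,x_\nu$ be the Chern roots, and set $x_1=0$. Then $\CH(Y)\otimes\F_p$ is a quotient of the ring
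$$\Lambda\subseteq\F_p[x_2,\ldots,x_\nu,z_0,\ldots,z_\nu]$$
of polynomials that are symmetric in each group of $z_i$ with equal $d_i$.

\subsubsection*{Finding $2\nu$ relations}

For each $l$, the first $l$ rows of $\Phi$ give an $H$-equivariant surjection of vector bundles on $W\times\PP^1$:
\begin{equation}\label{eq:surj}
\bigoplus_{i:\,d_i<e_l}\OO(d_i)\longrightarrow\bigoplus_{j\le l}\OO(e_j).
\end{equation}
Put
$$c_l=|\{i:d_i<e_l\}|-l+1 .$$
Then $c_l\ge2$. Otherwise \eqref{eq:surj} would be given by a square matrix, whose determinant is zero or a form of positive degree and so vanishes somewhere on $\PP^1$.

We have $\CH_H(W\times\PP^1)=\CH_H(W)[\epsilon]$ with $\epsilon^2=0$. The source and target of \eqref{eq:surj} have Chern polynomials
$$P_l=\prod_{i:\,d_i<e_l}(T+z_i+d_i\epsilon),\qquad Q_l=\prod_{j\le l}(T+x_j+e_j\epsilon).$$
The kernel is a vector bundle, so $Q_l$ divides $P_l$ over $\CH_H(W)[\epsilon]$ by the Whitney formula.

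Working over $\Lambda[\epsilon]$, let $U_l(T)$ be the quotient in the division with remainder of $P_l$ by $Q_{l-1}$, where $Q_0=1$. It is monic of degree $c_l$. Write
$$U_l(-x_l-e_l\epsilon)=\alpha_l+\beta_l\epsilon .$$
Then $\alpha_l,\beta_l\in\Lambda$ are forms of degrees $c_l$ and $c_l-1$. By the divisibility just noted, both vanish in $\CH(Y)\otimes\F_p$.

\subsubsection*{The relations have no nonzero solution}

Take a common zero $(x,z)$ of all $\alpha_l,\beta_l$ over $\overline{\F}_p$. At this point $Q_l$ divides $P_l$ for every $l$, by induction. Indeed, $Q_{l-1}\mid P_{l-1}\mid P_l$ gives $P_l=Q_{l-1}U_l$, and $U_l$ is divisible by $T+x_l+e_l\epsilon$.

Setting $\epsilon=0$ in these divisibilities, we can choose distinct indices $i(1),\ldots,i(\nu)$, one after another, with
$$z_{i(l)}=x_l\qquad\text{and}\qquad d_{i(l)}<e_l .$$
Let $i_*$ be the remaining index. By \eqref{eq:degrees},
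\begin{equation}\label{eq:small}
\sum_{l=1}^\nu\big(e_l-d_{i(l)}\big)=d_{i_*}<p,
\end{equation}
and every summand is positive. Moreover $P_\nu=Q_\nu\cdot(T+z_{i_*}+\gamma\epsilon)$ for some $\gamma\in\overline{\F}_p$. Divide by $\prod_i(T+z_i)$ and compare coefficients of $\epsilon$ to get
$$\sum_i\frac{d_i}{T+z_i}=\sum_l\frac{e_l}{T+x_l}+\frac{\gamma}{T+z_{i_*}} .$$
Suppose some $x_l$ equals $\eta\ne z_{i_*}$. The residues at $T=-\eta$ give
$$\sum_{l:\,x_l=\eta}\big(e_l-d_{i(l)}\big)\equiv0\pmod p .$$
By \eqref{eq:small}, this sum lies strictly between $0$ and $p$, a contradiction. So all $x_l$ and $z_i$ are equal, and they are $0$ because $x_1=0$.

Thus our $2\nu$ forms in $2\nu$ variables form a regular sequence. The quotient of the full polynomial ring by them has dimension $\prod_lc_l(c_l-1)$. That ring is free over $\Lambda$ of rank $\prod_dm_d!$, so
\begin{equation}\label{eq:bezout}
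\rho(Y)\le\frac{\prod_{l=1}^\nu c_l(c_l-1)}{\prod_dm_d!}.
\end{equation}

\subsubsection*{Counting coordinate points}

A \emph{zigzag} is a word $\delta_0\,l_1\,\delta_1\cdots l_\nu\,\delta_\nu$ in which the $l_j$ are a permutation of $[\nu]$, the $\delta_j$ are a rearrangement of the $d_i$, and $\delta_{j-1},\delta_j<e_{l_j}$ for all $j$.

To produce zigzags, start with $\nu+1$ one-letter words $d_0,\ldots,d_\nu$, regarded as distinct. For $l=1,\ldots,\nu$ in turn, pick an ordered pair of different current words whose letters $d_i$ are all less than $e_l$, and join them with $l$ in between. There are $c_l$ eligible words at step $l$, and the final word determines all the choices. Forgetting the distinction between equal $d_i$, we get at least $\prod_lc_l(c_l-1)/\prod_dm_d!$ zigzags.

Given a zigzag, put
$$\xi_j=\sum_{i\le j}(e_{l_i}-\delta_{i-1}),\qquad \zeta_j=\sum_{i\ge j}(e_{l_i}-\delta_i)\qquad(j\in[\nu]),$$
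where $i$ ranges over $[\nu]$, and put $\xi_0=\zeta_{\nu+1}=0$. The $\xi_j$ increase strictly and the $\zeta_j$ decrease strictly. By \eqref{eq:degrees}, $\xi_j+\zeta_j=e_{l_j}$ and $\xi_j+\zeta_{j+1}=\delta_j$. Let $\phi_{l_j}$ be the functional dual to the monomial $u^{\xi_j-1}v^{\zeta_j-1}$. Then
$$v^{e_{l_j}-\delta_j}\phi_{l_j}=u^{e_{l_{j+1}}-\delta_j}\phi_{l_{j+1}}\qquad(0\le j\le\nu),$$
where the left side is read as $0$ for $j=0$, and the right side as $0$ for $j=\nu$.

Up to the order of rows and columns, the matrix of these relations is bidiagonal, with powers of $u$ on one diagonal and powers of $v$ on the other. So it lies in $W$, and $\pi$ maps it to the coordinate point $(\phi_l)_l$, which therefore lies in $Y$. This point determines the zigzag: sort the $\phi_l$ by their exponent of $u$, and use $\delta_j=\xi_j+\zeta_{j+1}$.

Hence $\kappa(Y)$ is at least the right side of \eqref{eq:bezout}. This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:cover}. \qed

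\subsection{Proving the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the reduction used in~\cite{HKK}. Fix a value in $A_i$ for each $i\notin S\cup S'$; this can only shrink the image. The restriction of $L$ to the coordinates in $S\cup S'$ has a one-dimensional kernel, spanned by a vector with support $S$. After dilating the sets, we may take this to be the indicator vector of $S$. The size of the restricted image is then $N\cdot\prod_{i\in S'}k_i$, where $N$ is the number of cosets of $\F_p\cdot(1,\ldots,1)$ that meet $\prod_{i\in S}A_i$. Both assertions follow if intervals minimize $N$.

A set equal to $\F_p$ can be deleted at the cost of a factor $p$ in $N$, provided another set remains. If only one set remains, $N=1$. So we may name the sets $A,A_1,\ldots,A_r$, with $r\ge1$, $A$ a smallest one, and each $B_l=\F_p\setminus A_l$ nonempty. Then $|A|+|B_l|\le p$.

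The cosets are $\{(t,t-x_1,\ldots,t-x_r):t\in\F_p\}$ for $x\in\F_p^r$. Such a coset misses the product exactly when $A\subseteq\bigcup_l(x_l+B_l)$. So $N=p^r-|C|$, and Theorem~\ref{thm:cover} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
There are $p\lambda_p$ points $y\in\F_p^s$ such that $y+(t,\ldots,t)$ lies in the box for some $t$. Apply inclusion-exclusion over nonempty sets $U$ of values of $t$. If $U$ has cyclic gaps $g_1,\ldots,g_j$, then the number of $y_i$ with $y_i+U\subseteq\{0,\ldots,k_i-1\}$ is $\sum_a(g_a+k_i-p)_+$. Choosing a starting point and a sequence of gaps produces each $U$ exactly $j$ times. This gives the first formula.

If all $k_i=k$, the coset of $y$ meets the box exactly when the set $\{y_1,\ldots,y_s\}$ has a cyclic gap longer than $p-k$. Apply inclusion-exclusion over sets of $j$ marked long gaps. Shorten each marked gap by $p-k$. Up to rotation, this is a bijection onto the $s$-tuples in $\Z/q_j\Z$ with $j$ marked gaps, or equivalently with $j$ marked occupied points. There are $\binom{q_j}{j}\sum_i(-1)^i\binom ji(q_j-i)^s$ of these, and the $q_j$ rotations act freely on them.
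\end{proof}

\section{Linear maps of smaller rank}\label{sec:rank}

Let $\ell_1,\ldots,\ell_n$ be the columns of $L$. Define
$$\tau(L,\kk)=\sum_{I}\ \prod_{i\in I}(k_i-1),$$
where $I$ runs over the subsets of $[n]$, including the empty set, that index linearly independent columns. Call $L$ \emph{unimodular} if row operations and nonzero column scalings turn it into the image of a totally unimodular integer matrix, that is, one with all minors in $\{0,\pm1\}$. Every map with $m=n-1$ and rank $m$ is unimodular. These operations preserve both $\mu$ and $\tau$.

\begin{theorem}\label{thm:matroid}
Let $L:\F_p^n\to\F_p^m$ have rank $m$, and let $1\le k_i\le p$.
\begin{enumerate}
\item If $\sum_{i:\,L_{ji}\ne0}(k_i-1)<p$ for every row $j$, then $\mu(L,\kk)\ge\tau(L,\kk)$.
\item If $L$ is unimodular, then $\mu(L,\kk)\le\tau(L,\kk)$.
\item If all $k_i\ge2$, $p$ is large enough in terms of $\kk$, and $\mu(L,\kk)=\tau(L,\kk)$, then $L$ is unimodular.
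\end{enumerate}
Over a field of characteristic $0$, all three statements hold with the conditions on $p$ removed.
\end{theorem}

Part 1 also contains the main theorem of~\cite{HKK}. To see this, shrink the sets outside $S\cup S'$ to single points, and row reduce so that the columns in $S\cup S'$, apart from one in $S$ with least $k_i$, are standard basis vectors. It usually gives more. For a $2\times4$ matrix with pairwise independent columns, all $k_i=k$ and $p>3(k-1)$, it raises the bound from $3k^2-3k+1$ to $6k^2-8k+3$.

The proof filters a group algebra, as in Olson~\cite{Ols}. The space $\mathcal P$ below and its dimension are known from~\cite{PSS,HR}; we include the short argument for the inequality we need.

\begin{proof}
Zero columns affect neither $\mu$ nor $\tau$. Suppose $\ell_i\ne0$ and $k_i\ge2$. Let $\kk'$ be $\kk$ with $k_i$ lowered by one. Let $L/i$ consist of the other columns taken modulo $\ell_i$, and let $\kk''$ be the list of their sizes. Then
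\begin{equation}\label{eq:dc}
\tau(L,\kk)=\tau(L,\kk')+\tau(L/i,\kk'').
\end{equation}

\emph{Part 1.} Identify the group algebra of $\F_p^m$ over $\F_p$ with $\F_p[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p)$ by $[y]=\prod_j(1+t_j)^{y_j}$. View $\ell_i$ as a linear form in the $t_j$. Then $w_i=[\ell_i]-1$ is $\ell_i$ plus terms of higher degree, and $[a\ell_i]=\sum_e\binom aew_i^e$.

The matrix $\big(\binom ae\big)_{a\in A_i,\,0\le e<k_i}$ is invertible modulo $p$, by Vandermonde. So for each $e<k_i$, some combination of the $[a\ell_i]$ with $a\in A_i$ equals $\ell_i^e$ plus terms of higher degree. Multiply these over $i$. We find that the span of the $[y]$ with $y\in L(A_1,\ldots,A_n)$ contains $\prod_i\ell_i^{e_i}$ plus higher terms, whenever $0\le e_i<k_i$ for all $i$.

By hypothesis, these products have degree less than $p$ in each $t_j$. Therefore $|L(A_1,\ldots,A_n)|$ is at least the dimension of their span $\mathcal P(L,\kk)$ in the polynomial ring. Setting $\ell_i=0$ maps $\mathcal P(L,\kk)$ onto $\mathcal P(L/i,\kk'')$, and the kernel contains $\ell_i\mathcal P(L,\kk')$. Induction and \eqref{eq:dc} give $\dim\mathcal P(L,\kk)\ge\tau(L,\kk)$.

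\emph{Part 2.} Take $L$ totally unimodular and $A_i=\{0,\ldots,k_i-1\}$. Over $\Z$, the image consists of lattice points of the zonotope $\sum_i[0,(k_i-1)\ell_i]$. By Stanley~\cite[Theorem 2.2]{Sta}, the number of lattice points of $\sum_i[0,v_i]$, for integer vectors $v_i$, is the sum over independent subsets of the $v_i$ of the greatest common divisor of their maximal minors. Here that number is $\tau(L,\kk)$, since independence in a totally unimodular matrix does not depend on the field. Reducing modulo $p$ cannot enlarge the image.

\emph{Characteristic $0$.} Fix a translation-invariant total order on the additive group of the field. For $i$ as in \eqref{eq:dc}, delete the largest element of $A_i$. On each line parallel to $\ell_i$ that meets the image, the last point of the image disappears. The number of such lines is the size of the image under $L/i$. By induction and \eqref{eq:dc}, the difference $|L(A_1,\ldots,A_n)|-\tau(L,\kk)$ is nonnegative, and it does not increase under such a deletion. This proves part 1.

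Suppose the difference is $0$ and all $k_i\ge2$. Scale the columns and translate the sets so that the two smallest elements of each $A_i$ differ by $1$. Given a circuit $S$, delete largest elements until $|A_i|=2$ on $S$ and $|A_i|=1$ elsewhere. The image then has $2^{|S|}-1$ points, so two points of the product collide. Hence $S$ supports a kernel vector with entries in $\{0,\pm1\}$. By Cramer's rule, two bases of columns that differ in one element have the same determinant up to sign. Any two bases are connected by such exchanges. So once $L$ is row reduced to contain an identity matrix, all its minors lie in $\{0,\pm1\}$. This proves part 3 in characteristic $0$.

\emph{Part 3.} For fixed $m$ and $\kk$, the assertion that $|L(A_1,\ldots,A_n)|=\tau(L,\kk)$ implies that $L$ is unimodular is a first-order sentence about fields. It holds in characteristic $0$. By compactness, it holds in every sufficiently large characteristic.
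\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:matroid} suggest that arithmetic progressions might be extremal for every unimodular map and all sizes. This fails as soon as the kernel has dimension two.

\begin{theorem}\label{thm:counter}
Let $\kk=(13,8,6,18,18,18,18,18,18,18)$, and let $L:\F_{19}^{10}\to\F_{19}^{8}$ send $y$ to
$$(y_1-y_2,\ y_3-y_4,\ y_4-y_5,\ y_5-y_6,\ y_6-y_7,\ y_9-y_8,\ y_{10}-y_9,\ y_2+y_7-y_{10}).$$
Then $L$ is unimodular, and $\mu(L,\kk)$ is not attained by arithmetic progressions, whatever their differences.
\end{theorem}

\begin{proof}
Each column has at most one entry $1$, at most one entry $-1$, and no other nonzero entries. So the matrix is totally unimodular. Its kernel consists of the vectors $(s,s,t,t,t,t,t,s+t,s+t,s+t)$, and each coset has a unique representative $y$ with $y_1=y_3=0$. Put
$$P=A_1\cap(A_2-y_2),\qquad Q=A_3\cap\bigcap_{i=4}^7(A_i-y_i).$$
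Both sets have at least two elements. The coset of $y$ misses $\prod_iA_i$ exactly when $P+Q$ lies in the complement of $\bigcap_{i=8}^{10}(A_i-y_i)$. That complement consists of three freely chosen points, not necessarily distinct. By Cauchy-Davenport, a miss requires $P$ and $Q$ to be two-element sets that are translates of each other.

Each two-element subset $Q\subseteq A_3$ arises from $4!$ choices of $y_4,\ldots,y_7$. There are then $3!$ choices of $y_8,y_9,y_{10}$. Hence
$$|L(A_1,\ldots,A_{10})|=19^8-144\,\sigma,\qquad \sigma=\sum_{y_2:\,|P|=2}\#\{\text{translates of $P$ inside }A_3\}.$$

Take $A_1=\{0,\ldots,12\}$ and $A_2=\{0,\ldots,7\}$. The two-element sets $P$ are $\{11,12\}$, $\{12,0\}$ and $\{0,1\}$, with differences $1$, $7$ and $1$. For $A_3=\{0,1,2,7,8,9\}$ we get $\sigma=2\cdot4+3=11$.

We show that $\sigma\le10$ whenever $A_3$ is a progression. Let $B_1,B_2$ be the complements of $A_1,A_2$. The sum defining $\sigma$ has $19-|B_2-B_1|\le3$ terms, each at most $5$. So we may assume there are three terms. Vosper's theorem~\cite{Vos} says that subsets $B,B'$ of $\F_p$ with at least two elements each and $|B+B'|=|B|+|B'|-1\le p-2$ are progressions with a common difference. After a common dilation and separate translations, $A_1$ and $A_2$ are therefore the intervals above.

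Let $A_3$ have difference $d$, and choose $j,j'\in[9]$ with $jd=\pm1$ and $j'd=\pm7$. Then $\sigma=2(6-j)_++(6-j')_+$ and $j'\equiv\pm7j\pmod{19}$. For $j=1,2,3$ we have $j'=7,5,2$ and $\sigma=10,9,10$. For $j\ge4$ we have $\sigma\le9$.
\end{proof}

\section{Questions}\label{sec:questions}

The following problems are left open.
\begin{enumerate}
\item Determine $\mu(L,\kk)$ when $m<n-1$, outside the cases settled by Theorem~\ref{thm:matroid}. For maps that are not unimodular, this is open in characteristic $0$ too.
\item Let $L$ be totally unimodular, and suppose that the intervals $\{0,\ldots,k_i-1\}$ have an image of size $\tau(L,\kk)$ modulo $p$. Must $\mu(L,\kk)=\tau(L,\kk)$?
\item Which sets attain equality in Theorem~\ref{thm:cover}? Does that theorem have a combinatorial proof?
\end{enumerate}

\end{document}
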